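\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Ave}{Ave}

\title{Subspaces of \(L_p\) and finite measures for \(p>2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Schechtman [\emph{Israel J. Math.} \textbf{203} (2014),
211--222] conjectured that, for \(2<p<\infty\), a subspace of an
\(L_p\)-space embeds into \(L_p\) of a finite measure as soon as it
contains no copy of \(\ell_p(\aleph_1)\). We disprove the conjecture
and determine the measures \(\mu\) for which it holds for all subspaces
of \(L_p(\mu)\). This settles Problem~1.2 of Rodr\'iguez
[\emph{Quaest. Math.} \textbf{40} (2017), 811--832]. The positive part
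rests on a lower \(\ell_p\)-estimate along a projectional resolution
and on induction on density. It gives an exact embedding criterion for
subspaces of \(L_p(\nu)\oplus\ell_p(I;\ell_2)\) with \(\nu\) finite.
We deduce that embeddability of these spaces is decided at density
\(\aleph_1\), and we show that the criterion does not extend to all
subspaces of \(L_p\)-spaces.
\end{abstract}

\noindent\textbf{Keywords:} Nonseparable \(L_p\)-space, Finite measure,
Isomorphic embedding, Projectional resolution of the identity

\smallskip
\noindent\textbf{MSC Classification:} 46B26, 46E30, 46B03

\section{Introduction}\label{sec:introduction}

Throughout, \(2<p<\infty\), scalars are real, subspaces are closed,
operators are bounded, and embeddings are isomorphic. An
\emph{\(L_p\)-space} is a space \(L_p(\mu)\), where \(\mu\) is an
arbitrary measure. A Banach space \emph{embeds over a finite measure}
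if it is isomorphic to a subspace of \(L_p(\nu)\) for some finite
measure \(\nu\). We denote the density character of \(X\) by
\(\dens X\), and the \(\ell_p\)-sum of copies of \(Y\) indexed by
\(I\) by \(\ell_p(I;Y)\). A maximal family of essentially disjoint sets
of finite positive measure gives an isometric decomposition
\begin{equation}\label{eq:decomposition}
  L_p(\mu)=\ell_p(\Delta)\oplus_p
  \Big(\bigoplus_{j\in J}L_p(\mu_j)\Big)_{\ell_p},
\end{equation}
in which every \(\mu_j\) is a nonatomic probability measure.

Enflo and Rosenthal \cite{ER} showed that, for \(1<r<2\), the space
\(\ell_r(\aleph_1)\) does not embed into \(L_r\) of a finite measure.
Johnson and Schechtman \cite{JS} proved that this is the only
obstruction for subspaces of \(L_r\)-spaces. For \(p>2\), a space that
embeds over a finite measure admits an injective operator into a
Hilbert space, whereas \(\ell_p(\aleph_1)\) does not. They proved that
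a subspace of an \(L_p\)-space admits such an operator exactly when it
contains no copy of \(\ell_p(\aleph_1)\) \cite[Proposition~1]{JS}. They
conjectured that every such subspace embeds over a finite measure, and
confirmed this for complemented subspaces. The question appears as
Problem~1.2 in \cite{Rodriguez}.

\begin{theorem}\label{thm:measures}
Let \(2<p<\infty\), and write \(L_p(\mu)\) as in
\eqref{eq:decomposition}. Then these conditions are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Every subspace of \(L_p(\mu)\) that contains no copy of
      \(\ell_p(\aleph_1)\) embeds over a finite measure.
\item \(L_p(\mu)\) contains no copy of
      \(\ell_2(\aleph_1)\oplus\ell_p(\aleph_1;\ell_2)\).
\item The set \(J\) is countable, or all the spaces \(L_p(\mu_j)\) are
      separable.
\end{enumerate}
In particular, the conjecture is false for every \(p>2\).
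\end{theorem}

For any uncountable set \(\Gamma\), a counterexample is the space
\(E_\Gamma\) of matrices \(a=(a_{\gamma k})_{\gamma\in\Gamma,\,k\ge1}\)
for which
\begin{equation}\label{eq:example}
  \|a\|^p=\sum_{\gamma}\Big(\sum_k a_{\gamma k}^2\Big)^{p/2}
        +\Big(\sum_{\gamma,k}4^{-k}a_{\gamma k}^2\Big)^{p/2}
\end{equation}
is finite. It is an uncountable sum of the kind introduced by Rosenthal
\cite{Rosenthal} and studied by Alspach \cite{Alspach}. The next
theorem identifies what \(E_\Gamma\) lacks, and it supplies the
positive half of Theorem~\ref{thm:measures}. Call an operator from
\(X\) into a Hilbert space \emph{faithful} if it is injective and is
bounded below on each subspace of \(X\) isomorphic to \(\ell_2\). The
lower bound may depend on the subspace.

\begin{theorem}\label{thm:criterion}
Let \(2<p<\infty\), let \(\nu\) be a finite measure, and let \(I\) be
any set.
\begin{enumerate}
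\renewcommand{\labelenumi}{(\alph{enumi})}
\item A subspace of \(L_p(\nu)\oplus_p\ell_p(I;\ell_2)\) embeds over a
      finite measure if and only if it admits a faithful operator.
\item A subspace of \(L_p(\nu)\oplus_p\ell_p(I)\) embeds over a finite
      measure if and only if it contains no copy of
      \(\ell_p(\aleph_1)\).
\end{enumerate}
\end{theorem}

The method behind Theorem~\ref{thm:criterion} comes from the work of
Fang, Zhang, Xu and Liu \cite{FZXL} on \(\ell_p\)-generation. They
telescope a one-sided inequality for contractive projections along a
projectional resolution and argue by induction on density. The constant
lost at each step is absorbed by rescaling the maps on the difference
spaces. We use the dual inequality, and the quantity that we rescale is
an approximation error. The coordinates of a subspace are thereby
perturbed, all at once, until they become square summable with positive
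weights. Independent random variables then carry the subspace to a
probability space.

We do not obtain an intrinsic characterization for arbitrary subspaces
of \(L_p\)-spaces. Proposition~\ref{prop:limit} shows that the
existence of a faithful operator is not one.

\section{Contractive projections and lower estimates}\label{sec:projections}

The first lemma is the dual counterpart of \cite[Lemma~1]{FZXL}.

\begin{lemma}\label{lem:one-sided}
Let \(P\) be a contractive projection on a subspace \(X\) of an
\(L_p\)-space. For \(u\in PX\) and \(v\in\ker P\),
\begin{equation}\label{eq:one-sided}
  \|u\|^p+2^{1-p}\|v\|^p\le\|u+v\|^p .
\end{equation}
\end{lemma}

\begin{proof}
Clarkson's inequality for the pair \(u+v\), \(u\) reads
\[
  \|u+v/2\|^p+\|v/2\|^p\le\tfrac12\big(\|u+v\|^p+\|u\|^p\big).
\]
Insert \(\|u\|=\|P(u+v/2)\|\le\|u+v/2\|\) and rearrange.
\end{proof}

We need a projectional resolution adapted to a Hilbert space valued
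operator and to a family of coordinates. The construction is the
classical one \cite{Lindenstrauss,AmirLindenstrauss}, in the form given
in \cite[Lemma~2]{FZXL}, with two further closure conditions.

\begin{lemma}\label{lem:pri}
Let \(X\) be a nonseparable reflexive space and \(\kappa=\dens X\). Let
\(T:X\to H\) be an operator into a Hilbert space. Let
\(Q_i:X\to\ell_2\), \(i\in I\), be operators such that
\(\{i:Q_ix\ne0\}\) is countable for each \(x\in X\). Then there are
contractive projections \((P_\alpha)_{\alpha\le\kappa}\) on \(X\) with
the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item \(P_0=0\), \(P_\kappa\) is the identity, and
      \(P_\alpha P_\beta=P_\beta P_\alpha=P_\alpha\) for
      \(\alpha\le\beta\).
\item \(\dens P_\alpha X\le\max\{\aleph_0,|\alpha|\}\), and
      \(\bigcup_{\alpha<\lambda}P_\alpha X\) is dense in \(P_\lambda X\)
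      for each nonzero limit ordinal \(\lambda\le\kappa\).
\item \(T(P_\alpha X)\) is orthogonal to \(T(\ker P_\alpha)\).
\item For all \(i\) and \(\alpha\), either \(Q_iP_\alpha=0\) or
      \(Q_iP_\alpha=Q_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call a pair of subspaces \(U\subset X\), \(V\subset X^*\)
\emph{admissible} if each of them is \(1\)-norming for the other,
\(T^*TU\subset V\), and \(V\) contains the range of \(Q_i^*\) whenever
\(Q_i\) does not vanish on \(U\).

For an admissible pair, \(\|u\|\le\|u+y\|\) when \(u\in U\) and
\(y\in V_\perp\). A functional vanishing on \(U+V_\perp\) lies in \(V\)
by reflexivity, and is therefore zero because \(U\) norms \(V\). Hence
\(X=U\oplus V_\perp\), and the projection \(P\) onto \(U\) is
contractive. For \(u\) and \(y\) as above,
\(\langle Tu,Ty\rangle=(T^*Tu)(y)=0\). If \(Q_i\) does not vanish on
\(U\), it vanishes on \(V_\perp\), so \(Q_iP=Q_i\). Thus \(P\)
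satisfies (c) and (d).

Let \(\tau\) be an infinite cardinal. Every pair \((U,V)\) of subspaces
of density at most \(\tau\) lies in an admissible pair with the same
bound. Indeed, at most \(\tau\) of the \(Q_i\) are nonzero on \(U\),
and each \(Q_i^*\) has separable range. Enlarge \(V\) by these ranges,
by \(T^*TU\), and by norming functionals for a dense subset of \(U\) of
size at most \(\tau\). Next enlarge \(U\) by norming vectors for such a
dense subset of the new \(V\). Repeat this \(\omega\) times and close
the unions.

The closed union of an increasing chain of admissible pairs is
admissible. Fix a dense family \((x_\alpha)_{\alpha<\kappa}\) in \(X\).
By recursion we obtain increasing admissible pairs
\((U_\alpha,V_\alpha)_{\alpha\le\kappa}\) of density at most
\(\max\{\aleph_0,|\alpha|\}\). They begin with the zero pair, satisfy
\(x_\alpha\in U_{\alpha+1}\), and are closed unions at limit ordinals.
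The associated projections have increasing ranges and decreasing
kernels, and \(U_\kappa=X\). This gives (a) and (b).
\end{proof}

Suppose now that \(X\) is a subspace of an \(L_p\)-space, and put
\(D_\alpha=P_{\alpha+1}-P_\alpha\) for \(\alpha<\kappa\). Since
\(D_\alpha x\in\ker P_\alpha\), inequality \eqref{eq:one-sided} and
property (c) give
\begin{align*}
  2^{1-p}\|D_\alpha x\|^p&\le\|P_{\alpha+1}x\|^p-\|P_\alpha x\|^p,\\
  \|TD_\alpha x\|^2&=\|TP_{\alpha+1}x\|^2-\|TP_\alpha x\|^2 .
\end{align*}
Both \(\|P_\alpha x\|\) and \(\|TP_\alpha x\|\) are nondecreasing in
\(\alpha\). Summing over finite sets of ordinals, we obtain
\begin{equation}\label{eq:blocks}
  \sum_{\alpha<\kappa}\|D_\alpha x\|^p\le2^{p-1}\|x\|^p,
  \qquad
  \sum_{\alpha<\kappa}\|TD_\alpha x\|^2\le\|Tx\|^2 .
\end{equation}

\section{Proofs of the main theorems}\label{sec:proof}

The induction on density is contained in the next statement.

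\begin{proposition}\label{prop:approximation}
Let \(X\) be a subspace of an \(L_p\)-space, let \(T:X\to H\) be an
operator into a Hilbert space, and let
\(Q=(Q_i)_{i\in I}:X\to\ell_p(I;\ell_2)\) be an operator. Suppose that
each \(Q_i\) is a norm limit of operators of the form \(AT\), where
\(A:H\to\ell_2\). Then for every \(\varepsilon>0\) there are an
operator \(R=(R_i)_{i\in I}:X\to\ell_p(I;\ell_2)\) and weights
\(w_i\in(0,1]\) such that
\begin{equation}\label{eq:approximation}
  \|Q-R\|\le\varepsilon,\qquad
  \sum_{i\in I}w_i\|R_ix\|^2\le\|Tx\|^2\quad(x\in X).
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction on \(\dens X\), for all \(T\), \(Q\) and
\(\varepsilon\) simultaneously. Indices with \(Q_i=0\) receive
\(R_i=0\) and \(w_i=1\), and will be ignored.

If \(X\) is separable, only countably many indices remain, and we may
take them to be positive integers. Choose \(A_i\) with
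\(\|Q_i-A_iT\|\le2^{-i}\varepsilon\). Then \(R_i=A_iT\) and
\(w_i=2^{-i}(1+\|A_i\|)^{-2}\) satisfy \eqref{eq:approximation}.

Let \(X\) be nonseparable, and take the projections of
Lemma~\ref{lem:pri}. For \(i\in I\), the least \(\beta\) with
\(Q_iP_\beta\ne0\) is a successor \(\alpha+1\), by (a) and (b).
Property (d) then gives \(Q_i=Q_iD_\alpha\). In this way \(I\) is
partitioned into sets \(I_\alpha\), \(\alpha<\kappa\).

The space \(X_\alpha=D_\alpha X\) has density less than \(\kappa\), and
the restrictions of \(T\) and \((Q_i)_{i\in I_\alpha}\) to \(X_\alpha\)
satisfy the hypothesis. Apply the inductive assumption to them with
error \(\varepsilon/2\). It provides weights \(w_i\) and operators
\(R_i':X_\alpha\to\ell_2\) for \(i\in I_\alpha\). Set
\(R_i=R_i'D_\alpha\). By \eqref{eq:blocks},
\[
  \sum_{i\in I}\|(Q_i-R_i)x\|^p
  \le(\varepsilon/2)^p\sum_{\alpha<\kappa}\|D_\alpha x\|^p
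  \le\varepsilon^p\|x\|^p
\]
and
\[
  \sum_{i\in I}w_i\|R_ix\|^2
  \le\sum_{\alpha<\kappa}\|TD_\alpha x\|^2\le\|Tx\|^2 .
\]
The first estimate also shows that \(R\) is an operator into
\(\ell_p(I;\ell_2)\). No property of the cardinal \(\kappa\) was used,
so the induction is complete.
\end{proof}

We recall some standard facts; see \cite{AK} for background. Gaussian
variables embed each Hilbert space isometrically into \(L_p\) of a
probability measure, and on the image the \(L_2\)-norm is proportional
to the \(L_p\)-norm. By Pitt's theorem, every operator from \(\ell_p\)
into a Hilbert space is compact. Write an \(L_p\)-space as
\begin{equation}\label{eq:sum}
  Z=\Big(\bigoplus_{j\in J}L_p(\mu_j)\Big)_{\ell_p},
\end{equation}
where the \(\mu_j\) are probability measures, now possibly atomic. Let
\(\pi_j\) be the coordinate maps. We use two results of Kadec and
Pe{\l}czy\'nski \cite{KP}.
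\begin{enumerate}
\renewcommand{\labelenumi}{(KP\arabic{enumi})}
\item If \((x_n)\) is seminormalized in \(Z\) and
      \(\|\pi_jx_n\|_2\to0\) for every \(j\), then a subsequence is
      equivalent to the unit vector basis of \(\ell_p\).
\item Every normalized weakly null sequence in \(Z\) has a subsequence
      equivalent to the unit vector basis of \(\ell_p\) or of
      \(\ell_2\).
\end{enumerate}
Both reduce to the case of one probability measure by a change of
density on the countably many summands involved. In (KP1) the sequence
then tends to zero in measure.

For a countable set \(\Lambda=\{j_1,j_2,\dots\}\subset J\), let
\(\pi_\Lambda\) be the projection of \(Z\) onto the summands in
\(\Lambda\), and define
\[
  T_\Lambda:Z\to\Big(\bigoplus_kL_2(\mu_{j_k})\Big)_{\ell_2},
  \qquad T_\Lambda x=(2^{-k}\pi_{j_k}x)_k .
\]
If a subspace \(X\) of \(Z\) contains no copy of \(\ell_p(\aleph_1)\),
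then \(\pi_\Lambda\), and hence \(T_\Lambda\), is injective on \(X\)
for some countable \(\Lambda\). Otherwise one could choose recursively
\(\aleph_1\) unit vectors of \(X\) with disjoint countable supports.
This observation is from the proof of \cite[Proposition~1]{JS}.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If \(\nu'\) is a finite measure, (KP1) shows that the inclusion of
\(L_p(\nu')\) into \(L_2(\nu')\) is faithful. Hence every space that
embeds over a finite measure admits a faithful operator. It follows
also that such a space contains no copy of \(\ell_p(\aleph_1)\), since
by Pitt's theorem an operator from \(\ell_p(\aleph_1)\) into a Hilbert
space annihilates all but countably many unit vectors.

For the converse in (a), let \(T:X\to H\) be faithful, and write the
elements of \(X\) as \(x=(x_0,Qx)\), with \(x_0\in L_p(\nu)\) and
\(Q=(Q_i)_{i\in I}\). Fix \(i\in I\) and \(\eta>0\). We claim that for
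some \(C>0\),
\begin{equation}\label{eq:domination}
  \|Q_ix\|\le\eta\|x\|+C\|Tx\|\qquad(x\in X).
\end{equation}
If not, there are unit vectors \(x_n\) with
\(\|Q_ix_n\|>\eta+n\|Tx_n\|\). Then \(Tx_n\to0\), and \((x_n)\) is
weakly null because \(X\) is reflexive and \(T\) is injective. No
subsequence is equivalent to the basis of \(\ell_2\), since \(T\) is
faithful. None is equivalent to the basis of \(\ell_p\), since Pitt's
theorem would force \(Q_ix_n\to0\) along it. This contradicts (KP2).

Maurey's extension theorem \cite{Maurey} says that an operator from a
subspace of a space of type \(2\) into a Hilbert space extends to the
whole space. Its norm grows by at most a factor \(M\) that depends only
on the type \(2\) constant. By \eqref{eq:domination}, the map
\((\eta x,CTx)\mapsto Q_ix\) has norm at most \(\sqrt2\) on a subspace
of \(X\oplus_2H\). Write its extension as \((u,h)\mapsto S_1u+S_2h\).
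Then
\[
  \|Q_i-CS_2T\|=\eta\|S_1\|\le\sqrt2M\eta ,
\]
and \(M\) does not depend on \(\eta\). Thus
Proposition~\ref{prop:approximation} applies. Let \(R\) and \((w_i)\)
satisfy \eqref{eq:approximation} with \(\varepsilon=1/2\). We have
\begin{equation}\label{eq:perturbed}
  \tfrac12\|x\|\le\|x_0\|_p+\|Rx\|\qquad(x\in X).
\end{equation}

Put \(t_i=w_i^{p/(p-2)}\). On a product probability space \(\Omega\),
take independent random variables \(\delta_i\) and \(g_{ik}\) for
\(i\in I\) and \(k\ge1\). Here \(\delta_i\) is \(\{0,1\}\)-valued with
mean \(t_i\), and \(g_{ik}\) is a centered Gaussian variable with
\(\|g_{ik}\|_p=1\). For \(h\in\ell_2\), let
\[
  \xi_i(h)=t_i^{-1/p}\delta_i\sum_kh_kg_{ik}.
\]
This variable is symmetric, and it satisfies
\[
  \|\xi_i(h)\|_p=\|h\|,\qquad
  \|\xi_i(h)\|_2^2\le t_i^{1-2/p}\|h\|^2=w_i\|h\|^2 .
\]
By Rosenthal's inequality \cite{Rosenthal}, the \(L_p\)-norm of a sum
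of independent centered variables \(\xi_i\) is equivalent to the
maximum of \((\sum\|\xi_i\|_p^p)^{1/p}\) and
\((\sum\|\xi_i\|_2^2)^{1/2}\), with constants depending only on \(p\).
Consequently \(Wx=\sum_i\xi_i(R_ix)\) converges in \(L_p(\Omega)\), and
\[
  c_p\|Rx\|\le\|Wx\|_p\le C_p\big(\|Rx\|+\|Tx\|\big).
\]
In view of \eqref{eq:perturbed}, the map \(x\mapsto(x_0,Wx)\) embeds
\(X\) into \(L_p(\nu)\oplus_pL_p(\Omega)\). The latter is \(L_p\) of a
finite measure, which proves (a).

In (b), suppose that \(X\) contains no copy of \(\ell_p(\aleph_1)\).
View the ambient space in the form \eqref{eq:sum}, with summands
\(L_p(\nu)\) and the one-dimensional coordinates. Choose a countable
\(\Lambda\) that includes the summand \(L_p(\nu)\) and makes
\(T_\Lambda\) injective on \(X\). A normalized sequence \((x_n)\) in
\(X\) with \(T_\Lambda x_n\to0\) is weakly null, so all its
one-dimensional coordinates tend to zero. Its \(L_p(\nu)\)-coordinate
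tends to zero in \(L_2(\nu)\). By (KP1), the sequence cannot lie in a
copy of \(\ell_2\). Hence \(T_\Lambda\) is faithful on \(X\), and (a)
applies.
\end{proof}

Our counterexamples come from one construction. Let \(Y\) be a
separable subspace of an \(L_p\)-space, and let \(T:Y\to H\) be an
injective operator into a Hilbert space. Denote by \(X_\Gamma(Y,T)\)
the space of families \((y_\gamma)_{\gamma\in\Gamma}\) in \(Y\) for
which
\[
  \|(y_\gamma)\|^p=\sum_\gamma\|y_\gamma\|^p
       +\Big(\sum_\gamma\|Ty_\gamma\|^2\Big)^{p/2}
\]
is finite. It is isometric to a subspace of
\(\ell_p(\Gamma;Y)\oplus_p\ell_2(\Gamma;H)\), and so to a subspace of
an \(L_p\)-space. The operator
\(\widetilde T(y_\gamma)=(Ty_\gamma)\) maps it injectively into the
Hilbert space \(\ell_2(\Gamma;H)\). Therefore \(X_\Gamma(Y,T)\)
contains no copy of \(\ell_p(\aleph_1)\).

\begin{lemma}\label{lem:column}
Let \(\Gamma\) be uncountable. Suppose that \(X_\Gamma(Y,T)\) embeds
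into a space \(Z\) of the form \eqref{eq:sum} with \(|J|<|\Gamma|\).
Then there are an embedding \(\Psi:Y\to Z\) and a constant \(C\) such
that
\[
  \|\pi_j\Psi y\|_2\le C\|Ty\|\qquad(y\in Y,\ j\in J).
\]
\end{lemma}

\begin{proof}
Let \(\Phi\) be the given embedding, and let \(\Phi_\gamma:Y\to Z\) be
its restriction to the \(\gamma\)-th copy of \(Y\). Each
\(\Phi_\gamma\) is an embedding. Fix \(j\in J\) and \(y\ne0\). For a
set \(F\subset\Gamma\) with \(N\) elements, averaging over signs gives
\[
  \sum_{\gamma\in F}\|\pi_j\Phi_\gamma y\|_2^2
  =\Ave_{\pm}\Big\|\pi_j\sum_{\gamma\in F}\pm\Phi_\gamma y\Big\|_2^2
  \le\|\Phi\|^2\big(N^{1/p}\|y\|+N^{1/2}\|Ty\|\big)^2 .
\]
Since \(p>2\) and \(Ty\ne0\), only finitely many \(\gamma\) satisfy
\(\|\pi_j\Phi_\gamma y\|_2>2\|\Phi\|\,\|Ty\|\). Let \(j\) range over
\(J\) and \(y\) over a countable dense subset of \(Y\setminus\{0\}\).
Fewer than \(|\Gamma|\) indices \(\gamma\) are excluded in this way.
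Take \(\Psi=\Phi_\gamma\) for any other index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:measures}]
The space \(E_\Gamma\) of \eqref{eq:example} is \(X_\Gamma(\ell_2,T)\)
with \(Te_k=2^{-k}e_k\). If \(\Gamma\) is uncountable and \(E_\Gamma\)
embeds as in Lemma~\ref{lem:column}, then
\(\|\pi_j\Psi e_k\|_2\le C2^{-k}\) for every \(j\). By (KP1), a
subsequence of \((\Psi e_k)\) is equivalent to the basis of \(\ell_p\).
This is impossible, because \((\Psi e_k)\) is equivalent to the basis
of \(\ell_2\). In particular, \(E_{\omega_1}\) does not embed over a
finite measure. It contains no copy of \(\ell_p(\aleph_1)\), and it is
a subspace of \(\ell_p(\aleph_1;\ell_2)\oplus\ell_2(\aleph_1)\). Hence
(i) implies (ii).

Suppose that (iii) fails. By Maharam's theorem \cite{Maharam}, a
nonseparable summand \(L_p(\mu_j)\) contains
\(L_p(\{-1,1\}^{\omega_1})\), where the coordinate functions span a
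copy of \(\ell_2(\aleph_1)\). Each of the uncountably many other
nonatomic summands contains \(\ell_2\) isometrically. Thus (ii) fails.

Finally, assume (iii), and let \(X\subset L_p(\mu)\) contain no copy of
\(\ell_p(\aleph_1)\). If \(J\) is countable, then \(L_p(\mu)\) is
isometric to \(L_p(\nu)\oplus_p\ell_p(\Delta)\) with \(\nu\) finite,
and Theorem~\ref{thm:criterion}(b) applies. If all the summands are
separable, some \(T_\Lambda\) maps \(X\) injectively into a separable
Hilbert space. Its adjoint has dense range in \(X^*\) by reflexivity,
so \(X\) is separable. Then \(X\) is supported on countably many
summands and embeds over a finite measure.
\end{proof}

\section{Consequences}\label{sec:consequences}

For exponents \(1<r<2\) and every uncountable cardinal \(\kappa\), a
subspace of an \(L_r\)-space that does not contain \(\ell_r(\kappa)\)
embeds into an \(\ell_r\)-sum of fewer than \(\kappa\) spaces \(L_r\)
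of finite measures \cite[Section~3]{JS}. For \(p>2\) this fails at
every uncountable cardinal.

\begin{corollary}\label{cor:cardinals}
For each uncountable cardinal \(\kappa\), there is a subspace of an
\(L_p\)-space that has density \(\kappa\) and a \(1\)-unconditional
basis, contains no copy of \(\ell_p(\aleph_1)\), and does not embed
into any \(\ell_p\)-sum of fewer than \(\kappa\) spaces \(L_p\) of
finite measures.
\end{corollary}

\begin{proof}
Take \(E_\Gamma\) with \(|\Gamma|=\kappa\). The matrix units form a
\(1\)-unconditional basis. The last assertion was established in the
first paragraph of the proof of Theorem~\ref{thm:measures}.
\end{proof}

In the class covered by Theorem~\ref{thm:criterion}, a failure to embed
is already visible at density \(\aleph_1\), and it forces the presence
of one of two classical spaces.

\begin{corollary}\label{cor:reflection}
Let \(\nu\) be finite, and let \(X\) be a subspace of
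\(L_p(\nu)\oplus_p\ell_p(I;\ell_2)\) that does not embed over a finite
measure. Then \(X\) has a subspace of density \(\aleph_1\) that does
not embed over a finite measure. Moreover, \(X\) contains a copy of
\(\ell_p(\aleph_1)\) or of \(\ell_p(\mathbb N;\ell_2)\).
\end{corollary}

\begin{proof}
We may assume that \(X\) contains no copy of \(\ell_p(\aleph_1)\).
Regard \(X\) as a subspace of a space \eqref{eq:sum}, and fix a
countable \(\Lambda_0\) such that \(T_{\Lambda_0}\) is injective on
\(X\).

Let \(\Lambda\supset\Lambda_0\) be countable. By
Theorem~\ref{thm:criterion}(a), \(T_\Lambda\) is not faithful on \(X\).
So some copy of \(\ell_2\) in \(X\) contains a normalized sequence
\((x_n)\) with \(T_\Lambda x_n\to0\). This sequence is weakly null. A
sufficiently sparse subsequence spans a copy \(G\) of \(\ell_2\) on
which \(T_\Lambda\) is compact. By (KP1), \(\pi_\Lambda\) is not
bounded below on any infinite-dimensional subspace of \(G\). Hence
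\(G\) has infinite-dimensional subspaces on which \(\pi_\Lambda\) has
arbitrarily small norm.

Recursively choose increasing countable sets \(\Lambda_\alpha\) and
spaces \(G_\alpha\), for \(\alpha<\omega_1\), so that \(G_\alpha\) is
obtained in this way from \(\Lambda_\alpha\) and is supported in
\(\Lambda_{\alpha+1}\). Given \(\alpha_1<\alpha_2<\cdots\), take
infinite-dimensional subspaces \(G_k'\subset G_{\alpha_k}\) on which
\(\pi_{\Lambda_{\alpha_k}}\) has norm at most \(4^{-k}\). For
\(x_k\in G_k'\), the vectors \(x_k-\pi_{\Lambda_{\alpha_k}}x_k\) are
disjointly supported. It follows that, for finite sums,
\begin{equation}\label{eq:disjoint}
  \Big(\frac34-\frac13\Big)\Big(\sum_k\|x_k\|^p\Big)^{1/p}
  \le\Big\|\sum_kx_k\Big\|
  \le\frac43\Big(\sum_k\|x_k\|^p\Big)^{1/p}.
\end{equation}
Since \(\omega_1\) is uncountable, the \(\alpha_k\) can be chosen so
that the spaces \(G_{\alpha_k}\) are uniformly isomorphic to
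\(\ell_2\). The \(G_k'\) then span a copy of
\(\ell_p(\mathbb N;\ell_2)\).

Let \(X_1\) be the closed span of all the \(G_\alpha\), and suppose
that it admits a faithful operator \(S\). We can choose the
\(\alpha_k\) so that \(S\) is bounded below by the same constant on
every \(G_{\alpha_k}\). Unit vectors \(x_k\in G_k'\) are equivalent to
the basis of \(\ell_p\) by \eqref{eq:disjoint}, so \(Sx_k\to0\) by
Pitt's theorem. This contradiction shows that \(X_1\) does not embed
over a finite measure. In particular it is nonseparable, and so
\(\dens X_1=\aleph_1\).
\end{proof}

The restriction on the ambient space in
Theorem~\ref{thm:criterion}(a) cannot be removed. In the proof below,
the use of weak limits of square functions of the Haar system goes back
to Johnson, Maurey, Schechtman and Tzafriri \cite[Section~9]{JMST}.

\begin{proposition}\label{prop:limit}
There is a subspace of an \(L_p\)-space, of density \(\aleph_1\), that
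admits a faithful operator but does not embed over a finite measure.
\end{proposition}

\begin{proof}
Let \(Y=L_p[0,1]\oplus_p\ell_p(\mathbb N;L_2[0,1])\). Define an
injective operator \(T\) from \(Y\) into an \(\ell_2\)-sum of copies of
\(L_2[0,1]\) by
\[
  T\big(z,(v_k)_{k\ge1}\big)
  =\Big(z-\sum_k2^{-k}v_k,\ (4^{-k}v_k)_{k\ge1}\Big).
\]
Put \(X=X_{\omega_1}(Y,T)\).

We first check that \(\widetilde T\) is faithful. Let \((x_n)\) be
normalized in \(X\), with \(\widetilde Tx_n\to0\). Fix
\(\gamma<\omega_1\), and write the \(\gamma\)-th entry of \(x_n\) as
\((z_n,(v_{n,k})_k)\). Then \(\|v_{n,k}\|_2\to0\) for each \(k\). Since
\(\|v_{n,k}\|_2\le1\), we also have
\[
  \|z_n\|_2\le\|\widetilde Tx_n\|+\sum_k2^{-k}\|v_{n,k}\|_2\to0 .
\]
Realize all the Hilbert summands of
\(\ell_p(\omega_1;Y)\oplus_p\ell_2(\omega_1;H)\) by Gaussian variables.
The sequence \((x_n)\) then satisfies the hypothesis of (KP1), so it
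does not lie in a copy of \(\ell_2\).

Suppose that \(X\) embeds into \(L_p(\nu)\) for a probability measure
\(\nu\). Lemma~\ref{lem:column} gives an embedding
\(\Psi:Y\to L_p(\nu)\) with \(\|\Psi y\|_2\le C\|Ty\|\). Let \(\Psi_0\)
be its restriction to \(L_p[0,1]\), and let \(\Psi_k\) be its
restriction to the \(k\)-th copy of \(L_2[0,1]\). Test the inequality
on the vector with entries \(z\) and \(v_k=2^kz\), the other entries
being zero. This yields
\[
  \|\Psi_0z+2^k\Psi_kz\|_2\le C2^{-k}\|z\|_2
  \qquad(z\in L_p[0,1]).
\]
Put \(\theta=1/2-1/p\). For a measurable set \(A\), H\"older's
inequality gives
\[
  \|1_A\Psi_0z\|_2
  \le\big(C2^{-k}+2^k\|\Psi\|\,\nu(A)^\theta\big)\|z\|_2 .
\]
If \(\nu(A)>0\), choose \(k\ge1\) with
\(4^{-k}<\nu(A)^\theta\le4^{1-k}\). We obtain a constant \(C_1\) such
that, for all \(A\) and \(z\),
\begin{equation}\label{eq:equi}
  \int_A|\Psi_0z|^2\,d\nu\le C_1\nu(A)^\theta\|z\|_2^2 .
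\end{equation}

Let \(h_L\) be the Haar function of a dyadic interval \(L\), normalized
by \(|h_L|=1_L\). For a dyadic interval \(K\) and \(2^{-m}\le|K|\), set
\[
  \varphi_{K,m}=\sum_{L\subset K,\ |L|=2^{-m}}|\Psi_0h_L|^2 .
\]
Consider a finite convex combination
\(\psi=\sum_m\lambda_m\varphi_{K,m}\). Khintchine's inequality, applied
before and after the embedding \(\Psi_0\), gives
\[
  \int\psi^{p/2}\,d\nu
  \asymp\Ave_{\pm}\Big\|\sum_m\sum_{L\subset K,\ |L|=2^{-m}}
        \pm\lambda_m^{1/2}h_L\Big\|_p^p
  \asymp|K|,
\]
with constants independent of \(K\) and \((\lambda_m)\). The space
\(L_{p/2}(\nu)\) is reflexive. Along a subsequence of \(m\), we may
therefore assume that \(\varphi_{K,m}\) converges weakly to some
\(\varphi_K\ge0\) for every \(K\). Mazur's theorem and \eqref{eq:equi}
give \(c>0\) such that
\[
  \int\varphi_K^{p/2}\,d\nu\ge c|K|,\qquad
  \int_A\varphi_K\,d\nu\le C_1\nu(A)^\theta|K| .
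\]
Moreover, \(\sum_{|K|=2^{-n}}\varphi_K=\varphi_{[0,1]}\) for every
\(n\).

Let \(M_n=\max_{|K|=2^{-n}}\varphi_K\). Partition the probability space
into sets \(A_K\) on which \(M_n=\varphi_K\). By concavity of
\(t\mapsto t^\theta\),
\[
  \int M_n\,d\nu\le C_12^{-n}\sum_{|K|=2^{-n}}\nu(A_K)^\theta
  \le C_12^{-n\theta}.
\]
Thus \(M_n\to0\) in measure, while \(M_n\le\varphi_{[0,1]}\). Dominated
convergence now gives
\[
  c\le\sum_{|K|=2^{-n}}\int\varphi_K^{p/2}\,d\nu
   \le\int\varphi_{[0,1]}M_n^{p/2-1}\,d\nu\longrightarrow0 ,
\]
which is the desired contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
F. Albiac and N. J. Kalton,
\emph{Topics in Banach Space Theory}, 2nd ed.,
Graduate Texts in Mathematics, vol.~233, Springer, Cham, 2016.

\bibitem{Alspach}
D. E. Alspach,
Tensor products and independent sums of \(\mathcal L_p\)-spaces,
\(1<p<\infty\),
\emph{Mem. Amer. Math. Soc.} \textbf{138} (1999), no.~660.

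\bibitem{AmirLindenstrauss}
D. Amir and J. Lindenstrauss,
The structure of weakly compact sets in Banach spaces,
\emph{Ann. of Math. (2)} \textbf{88} (1968), 35--46.

\bibitem{ER}
P. Enflo and H. P. Rosenthal,
Some results concerning \(L^p(\mu)\)-spaces,
\emph{J. Funct. Anal.} \textbf{14} (1973), 325--348.

\bibitem{FZXL}
Z. Fang, W. Zhang, Y. Xu and Q. Liu,
The modulus of smoothness and \(\ell_p\)-generation,
preprint, arXiv:2611.34164 (2026).

\bibitem{JMST}
W. B. Johnson, B. Maurey, G. Schechtman and L. Tzafriri,
Symmetric structures in Banach spaces,
\emph{Mem. Amer. Math. Soc.} \textbf{19} (1979), no.~217.

\bibitem{JS}
W. B. Johnson and G. Schechtman,
Subspaces of \(L_p\) that embed into \(L_p(\mu)\) with \(\mu\) finite,
\emph{Israel J. Math.} \textbf{203} (2014), 211--222.
Numbering as in arXiv:1301.4086.

\bibitem{KP}
M. I. Kadec and A. Pe{\l}czy\'nski,
Bases, lacunary sequences and complemented subspaces in the spaces
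\(L_p\),
\emph{Studia Math.} \textbf{21} (1962), 161--176.

\bibitem{Lindenstrauss}
J. Lindenstrauss,
On nonseparable reflexive Banach spaces,
\emph{Bull. Amer. Math. Soc.} \textbf{72} (1966), 967--970.

\bibitem{Maharam}
D. Maharam,
On homogeneous measure algebras,
\emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{28} (1942), 108--111.

\bibitem{Maurey}
B. Maurey,
Un th\'eor\`eme de prolongement,
\emph{C. R. Acad. Sci. Paris S\'er. A} \textbf{279} (1974), 329--332.

\bibitem{Rodriguez}
J. Rodr\'iguez,
Open problems in Banach spaces and measure theory,
\emph{Quaest. Math.} \textbf{40} (2017), 811--832.

\bibitem{Rosenthal}
H. P. Rosenthal,
On the subspaces of \(L^p\) (\(p>2\)) spanned by sequences of
independent random variables,
\emph{Israel J. Math.} \textbf{8} (1970), 273--303.

\end{thebibliography}
\end{document}
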